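\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newenvironment{proof}{\noindent{\em Proof: }}{\hfill$\square$\medskip}

\begin{document}
\title{\bf JACOBI STRUCTURES FROM A SINGLE COMPATIBILITY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iglesias and Marrero showed that a generalized Lie bialgebroid induces a Jacobi structure on its base. Their definition involves two Lie algebroids, two 1-cocycles and two compatibility conditions. We prove that, in rank at least two, the first compatibility condition alone makes the skew-symmetric part of their bracket a Jacobi bracket. The second condition, both cocycle conditions and one of the Jacobi identities can be dropped together, as long as the anchors preserve brackets. Examples show that none of the remaining hypotheses can be omitted. For rank different from three, the second condition and the cocycle conditions hold automatically wherever the induced 2-vector is nonzero. Finally, we determine exactly when the skew-symmetrization is unnecessary, and we give a pointwise criterion, with optimal threshold, for the second condition to be redundant.
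\end{abstract}

\section{Introduction}

A Lie bialgebroid, in the sense of Mackenzie and Xu \cite{MX}, consists of Lie algebroid structures on a vector bundle $A\to M$ and on its dual, related by one equation: the differential of $A^*$ must be a 1-cocycle on the Lie algebra $\Gamma(A)$ with values in $\Gamma(\wedge^2A)$. Kosmann-Schwarzbach \cite{KS} recast this equation as a derivation property for the Schouten bracket. One of its basic consequences is that $M$ inherits a Poisson structure.

Jacobi manifolds \cite{K,Li} include Poisson, contact and locally conformal symplectic manifolds. The corresponding extension of Lie bialgebroids is due to Iglesias and Marrero \cite{IM}. A {\em generalized Lie bialgebroid} is a dual pair of Lie algebroids $A$, $A^*$ with 1-cocycles $\phi_0\in\Gamma(A^*)$, $X_0\in\Gamma(A)$, subject to two compatibility conditions. For all $X,Y\in\Gamma(A)$, one requires
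\begin{equation}\label{C1}
d_{*X_0}[X,Y]=[X,d_{*X_0}Y]_{\phi_0}-[Y,d_{*X_0}X]_{\phi_0}
\end{equation}
and
\begin{equation}\label{C2}
\phi_0(X_0)=0,\qquad \rho(X_0)=-\rho_*(\phi_0),\qquad (\Lie_*)_{\phi_0}X+[X_0,X]=0 .
\end{equation}
The notation is recalled in Section \ref{s:glb}. The main theorem of \cite{IM} states that
\begin{equation}\label{B}
B(f,g)=-d_{\phi_0}f\cdot d_{*X_0}g
\end{equation}
is then a Jacobi bracket on $M$.

This theory has been developed in several directions. Grabowski and Marmo \cite{GM} observed that (\ref{C1}) and (\ref{C2}) together make $d_{*X_0}$ a derivation of the $\phi_0$-Schouten bracket, with (\ref{C2}) corresponding to the case in which one argument is the constant function $1$. Antunes and Laurent-Gengoux \cite{AL} expressed this derivation property through the big bracket, also for brackets without the Jacobi identity. Das \cite{Da} gave direct proofs of the theorems of \cite{IM}. Chen, Liu and Sheng \cite{CLS} extended the main theorem to bialgebroids with values in a vector bundle, and Nunes da Costa and Petalidou \cite{NP} studied quasi-Jacobi bialgebroids in connection with twisted Jacobi manifolds. To our knowledge, all the known versions of the theorem assume (\ref{C2}), an analogue of it, or a derivation property which contains it.

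Our purpose is to find out which of the axioms the theorem needs. It turns out that (\ref{C2}) and both cocycle conditions can be discarded, although they do not follow from (\ref{C1}) in general. Let $\{\,,\,\}$ be the skew-symmetric part of $B$, and let $\Lambda$ be its 2-vector. Assume that $\rk A\geq 2$, that the two anchors preserve brackets and that (\ref{C1}) holds. No Jacobi identity is imposed, and $\phi_0$, $X_0$ are arbitrary sections. Our main result (Theorem \ref{main}) is the formula
$$
\cyc\{f,\{g,h\}\}=-\phi_0(X_0)\cyc f\,\Lambda(\delta g,\delta h),
$$
together with the fact that the right-hand side vanishes as soon as $A^*$ is a Lie algebroid {\em or} $X_0$ is a 1-cocycle. For a generalized Lie bialgebroid we have $B=\{\,,\,\}$, so this contains the theorem of \cite{IM}. The restriction on the rank is needed in \cite{IM} as well (Examples \ref{sharp}).

Section 2 fixes the definitions and the notation. In Section 3 we encode (\ref{C2}) in a derivation $K$ of $\Gamma(\wedge^*A)$ and show that (\ref{C1}) imposes algebraic constraints on $K$. These constraints take the place of (\ref{C2}) in all that follows. The first step, which is to replace $Y$ by $fY$ in (\ref{C1}), is the classical one \cite{MX,KS,IM}; for $\phi_0=X_0=0$ our argument reduces to the classical argument. The constraints on $K$ were suggested by the formalism of \cite{AL}, but we prove them directly. Section 4 contains the main theorem and the examples showing that each of its hypotheses is necessary.

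In Section 5 we recover the discarded axioms. If $A^*$ is a Lie algebroid of rank different from three, then (\ref{C2}) and both cocycle conditions hold at every point where $\Lambda\neq0$ (Theorem \ref{recover}). This fails in rank three. As a consequence, the duality and Poissonization theorems of \cite{IM} also follow from (\ref{C1}) alone when the rank is not three and $\Lambda$ is nonzero on a dense set. We then characterize the Lie algebroids with 1-cocycle $(A^*,X_0)$ for which (\ref{C1}) always makes $B$ itself a Jacobi bracket (Theorem \ref{exact}). Lastly, Section 6 treats points where $\Lambda$ may vanish, which covers generalized Lie bialgebras \cite{IM2}. We show that (\ref{C2}) can fail only where $A^*$ is close to abelian, in a sense measured by an integer whose threshold we determine (Theorem \ref{nu}). We do not classify all the pairs for which the third equation in (\ref{C2}) fails.

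\section{Jacobi manifolds and almost Lie algebroids}

As in \cite{IM}, $\delta$ is the usual differential on $M$. For a 2-vector $\Lambda$ we abbreviate $\Lambda(\delta f,\delta g)$ to $\Lambda(f,g)$. The symbol $\cyc$ denotes the sum over the cyclic permutations of three arguments. Contractions follow the rule $P(\alpha,\beta)=i_\beta i_\alpha P$, and commutators of derivations are graded commutators.

\subsection{Jacobi manifolds}

A 2-vector $\Lambda$ and a vector field $E$ define the bracket
\begin{equation}\label{bracket}
\{f,g\}=\Lambda(f,g)+fE(g)-gE(f).
\end{equation}
Expanding, one finds
\begin{equation}\label{jacobiator}
\cyc\{f,\{g,h\}\}=\cyc\Big(\Lambda(f,\Lambda(g,h))+E(f)\Lambda(g,h)\Big)+\cyc f\,[E,\Lambda](g,h),
\end{equation}
where $[E,\Lambda](g,h)=E(\Lambda(g,h))-\Lambda(E(g),h)-\Lambda(g,E(h))$. In the sign convention of \cite{Li,IM}, the first sum on the right vanishes identically if and only if $[\Lambda,\Lambda]=2E\wedge\Lambda$. If this holds and $[E,\Lambda]=0$, then $(\Lambda,E)$ is a {\em Jacobi structure} and (\ref{bracket}) is a {\em Jacobi bracket}.

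\subsection{Almost Lie algebroids}

A {\em skew algebroid} is a vector bundle $A\to M$ with a skew-symmetric $\R$-bilinear bracket on $\Gamma(A)$ and a bundle map $\rho:A\to TM$ such that $[X,fY]=f[X,Y]+X(f)Y$. Here and below, $X(f)$ stands for $\rho(X)(f)$. It is an {\em almost Lie algebroid} if $\rho[X,Y]=[\rho(X),\rho(Y)]$, and a {\em Lie algebroid} if the Jacobi identity holds as well.

Skew algebroid structures on $A$ correspond bijectively to derivations $d$ of degree one of $\Gamma(\wedge^*A^*)$, through
$$
df(X)=X(f),\qquad d\alpha(X,Y)=X(\alpha(Y))-Y(\alpha(X))-\alpha([X,Y]).
$$
The structure is almost Lie if and only if $d^2f=0$ for every function $f$, and it is Lie if and only if $d^2=0$. A section $\alpha\in\Gamma(A^*)$ with $d\alpha=0$ is a {\em 1-cocycle}.

For $X\in\Gamma(A)$, let $\Lie_X$ be the derivation of degree zero of $\Gamma(\wedge^*A)$ with $\Lie_Xf=X(f)$ and $\Lie_XY=[X,Y]$. Checking on functions and sections gives
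\begin{equation}\label{LfX}
\Lie_{fX}=f\Lie_X-X\wedge i_{df}.
\end{equation}
Hence every $P\in\Gamma(\wedge^2A)$ defines a derivation $\ad_P$ of degree one by $\ad_Pf=-i_{df}P$ and $\ad_PY=-\Lie_YP$. On bisections it is given by
$$
\ad_{X_1\wedge X_2}(Y_1\wedge Y_2)=\sum_{i,j=1}^2(-1)^{i+j}[X_i,Y_j]\wedge X_{3-i}\wedge Y_{3-j},
$$
and therefore
\begin{equation}\label{adsym}
\ad_PP'=\ad_{P'}P\qquad\mbox{for }P,P'\in\Gamma(\wedge^2A).
\end{equation}
These facts hold in any skew algebroid.

\subsection{Generalized Lie bialgebroids and compatible pairs}\label{s:glb}

Let $(A,[\,,\,],\rho)$ and $(A^*,[\,,\,]_*,\rho_*)$ be skew algebroids of rank $n$, with differentials $d$ and $d_*$. Let $\phi_0\in\Gamma(A^*)$ and $X_0\in\Gamma(A)$. The operations in (\ref{C1})--(\ref{B}) are
$$
d_{\phi_0}=d+\phi_0\wedge\cdot\,,\qquad d_{*X_0}=d_*+X_0\wedge\cdot\,,\qquad (\Lie_*)_{\phi_0}=i_{\phi_0}d_*+d_*i_{\phi_0},
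$$
and $[X,P]_{\phi_0}=\Lie_XP-\phi_0(X)P$ for $P\in\Gamma(\wedge^2A)$. The pair $((A,\phi_0),(A^*,X_0))$ is a generalized Lie bialgebroid if $A$ and $A^*$ are Lie algebroids, $d\phi_0=0$, $d_*X_0=0$, and (\ref{C1}) and (\ref{C2}) hold. We will work with much less.

\begin{definition}
The pair $((A,\phi_0),(A^*,X_0))$ is {\em compatible} if $n\geq2$, both $A$ and $A^*$ are almost Lie algebroids, and (\ref{C1}) holds. Nothing is required of the sections $\phi_0$ and $X_0$.
\end{definition}

We will use the notation
\begin{equation}\label{cVE}
c=\phi_0(X_0),\quad V=\rho(X_0)+\rho_*(\phi_0),\quad E=\tfrac12\big(\rho(X_0)-\rho_*(\phi_0)\big),\quad \Omega=d_*X_0 .
\end{equation}

\section{Differential calculus on compatible pairs}

\subsection{The derivation $D$}

The operator $d_{*X_0}$ is not a derivation. We replace it by the derivation of degree one
$$
DP=d_*P+kX_0\wedge P,\qquad P\in\Gamma(\wedge^kA),
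$$
which agrees with $d_*$ on functions and with $d_{*X_0}$ on $\Gamma(A)$. Note that $DX_0=\Omega$ and $\phi_0(Df)=\rho_*(\phi_0)(f)$. Condition (\ref{C1}) becomes
\begin{equation}\label{CD}
D[X,Y]=\Lie_XDY-\Lie_YDX-\phi_0(X)DY+\phi_0(Y)DX .
\end{equation}
The operator $Q=D^2-X_0\wedge D$ is a derivation of degree two. From $d_*P=DP-kX_0\wedge P$ we obtain
\begin{equation}\label{Q}
QP=d_*^2P+k\,\Omega\wedge P,\qquad P\in\Gamma(\wedge^kA).
\end{equation}
Thus $A^*$ is almost Lie if and only if $Q$ vanishes on functions, and in that case $Q$ is $C^\infty(M,\R)$-linear.

\begin{proposition}\label{first}
For a compatible pair, the formula $\Lambda(f,g)=\rho(Df)(g)$ defines a 2-vector $\Lambda$ on $M$. Moreover,
\begin{align}
D(X(f))&=[X,Df]-i_{df}DX-\phi_0(X)Df,\label{DXf}\\
[D,\Lie_X]&=\ad_{DX}+DX\wedge i_{\phi_0}-\phi_0(X)D,\label{DL}\\
[D,i_{df}]&=-\Lie_{Df}-Df\wedge i_{\phi_0}.\label{Di}
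\end{align}
\end{proposition}
\begin{proof}
Let $C(X,Y)$ and $C'(X,f)$ be the left-hand side minus the right-hand side of (\ref{CD}) and of (\ref{DXf}), respectively. The Leibniz rules and (\ref{LfX}) give, for any dual pair of skew algebroids,
\begin{equation}\label{tensor}
\begin{aligned}
C(X,fY)&=fC(X,Y)+C'(X,f)\wedge Y,\\
C'(gX,f)&=gC'(X,f)+\big(\rho(Df)(g)+\rho(Dg)(f)\big)X .
\end{aligned}
\end{equation}
Since $C=0$ and $n\geq2$, the first identity gives $C'=0$. The second then shows that the biderivation $\Lambda$ is skew-symmetric.

Both sides of (\ref{DL}) and (\ref{Di}) are derivations, so it suffices to compare them on functions and on sections of $A$. Equation (\ref{DL}) is (\ref{DXf}) on functions and (\ref{CD}) on sections. Equation (\ref{Di}) is the skew-symmetry of $\Lambda$ on functions and (\ref{DXf}) on sections.
\end{proof}

From now on $\{\,,\,\}$ is the bracket (\ref{bracket}) of this $\Lambda$ and of the vector field $E$ in (\ref{cVE}). Expanding (\ref{B}), we get
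\begin{equation}\label{Bsplit}
B(f,g)=\{f,g\}-\tfrac12V(fg)-cfg .
\end{equation}
So $\{\,,\,\}$ is the skew-symmetric part of $B$, and $B=\{\,,\,\}$ if and only if $V=0$ and $c=0$.

\subsection{The defect of the second compatibility condition}

Consider the derivation of degree zero $K=[D,i_{\phi_0}]+\Lie_{X_0}+X_0\wedge i_{\phi_0}$. It satisfies $Kf=V(f)$ and
\begin{equation}\label{K}
\begin{aligned}
KX&=i_{\phi_0}DX+D(\phi_0(X))+[X_0,X]+\phi_0(X)X_0\\
&=(\Lie_*)_{\phi_0}X+[X_0,X]+cX .
\end{aligned}
\end{equation}
At a point $x$ where $V$ vanishes, $K$ induces an endomorphism $K_x$ of $A_x$. Condition (\ref{C2}) holds at $x$ if and only if $c(x)=0$, $V(x)=0$ and $K_x=0$.

The next proposition is the main tool of the paper. We will twice use the following remark: if $\lambda$ is a linear form and $T$ is a linear map with $\lambda(\xi)T\xi=0$ for all $\xi$, then $\lambda=0$ or $T=0$. Indeed, a vector space is not the union of two proper subspaces.

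\begin{proposition}\label{second}
Let $((A,\phi_0),(A^*,X_0))$ be a compatible pair.
\begin{itemize}
\item[i)] For every function $f$ and every $X\in\Gamma(A)$,
\begin{equation}\label{key}
V(f)DX+Df\wedge KX+i_{df}QX=0 .
\end{equation}
\item[ii)] At each point of $M$, either $V$ or $\rho_*$ vanishes.
\item[iii)] If $A^*$ is a Lie algebroid and $\Omega=0$, then $Q=0$ and
\begin{equation}\label{DK}
DX\wedge KY=DY\wedge KX,
\end{equation}
\begin{equation}\label{KD}
KD-DK=2cD .
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
{\em i)} Equations (\ref{CD}) and (\ref{Di}) give
\begin{align*}
D[X,Df]&=\Lie_XD^2f-\Lie_{Df}DX-\phi_0(X)D^2f+\phi_0(Df)DX,\\
-D\,i_{df}DX&=i_{df}D^2X+\Lie_{Df}DX+Df\wedge i_{\phi_0}DX .
\end{align*}
Applying $D$ to (\ref{DXf}), we therefore obtain
\begin{align*}
D^2(X(f))={}&(\Lie_X-2\phi_0(X))D^2f+i_{df}D^2X\\
&+\phi_0(Df)DX+Df\wedge\big(i_{\phi_0}DX+D(\phi_0(X))\big).
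\end{align*}
Now substitute $D^2=X_0\wedge D+Q$, recalling that $Q$ vanishes on functions. By (\ref{DXf}), the left-hand side is
$$X_0\wedge\big([X,Df]-i_{df}DX-\phi_0(X)Df\big).$$
The first two terms on the right add up to
$$
[X,X_0]\wedge Df+X_0\wedge\big([X,Df]-i_{df}DX-2\phi_0(X)Df\big)+X_0(f)DX+i_{df}QX .
$$
After cancellation, what remains is (\ref{key}).

{\em ii)} Replace $X$ by $fX$ in (\ref{key}). Since $K(fX)=fKX+V(f)X$ and $Q(fX)=fQX$, we get $2V(f)Df\wedge X=0$ for all $X$. As $n\geq2$, this means that $V(f)Df=0$ for all $f$. At a point $x$, the vector $Df(x)$ is the image of $\delta f(x)$ under the transpose of $\rho_*(x)$, so the claim follows from the remark above.

{\em iii)} We have $Q=0$ by (\ref{Q}). Apply $D$ to (\ref{CD}) and use (\ref{DL}). The terms $\ad_{DX}DY$ and $\ad_{DY}DX$ cancel by (\ref{adsym}), which leaves
$$
D^2[X,Y]=(\Lie_X-2\phi_0(X))D^2Y+DX\wedge\big(i_{\phi_0}DY+D(\phi_0(Y))\big)-(X\leftrightarrow Y).
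$$
Here $(X\leftrightarrow Y)$ stands for all the preceding terms of the right-hand side with $X$ and $Y$ exchanged. On the other hand, (\ref{CD}) gives
\begin{align*}
X_0\wedge D[X,Y]={}&(\Lie_X-2\phi_0(X))(X_0\wedge DY)\\
&+DY\wedge\big([X_0,X]+\phi_0(X)X_0\big)-(X\leftrightarrow Y).
\end{align*}
Subtracting and using $D^2=X_0\wedge D$, we obtain (\ref{DK}).

Finally, $D^2=X_0\wedge D$, $DX_0=0$ and (\ref{DL}) imply
\begin{align*}
[D,[D,i_{\phi_0}]]&=D^2i_{\phi_0}-i_{\phi_0}D^2=X_0\wedge[D,i_{\phi_0}]-cD,\\
[D,\Lie_{X_0}]&=-cD,\\
[D,X_0\wedge i_{\phi_0}]&=-X_0\wedge[D,i_{\phi_0}].
\end{align*}
The sum of these three identities is (\ref{KD}).
\end{proof}

\section{Jacobi structures on the base space}

\subsection{The Jacobi structure of a compatible pair}

Fix a compatible pair and let $U$ be the open set where $\Lambda\neq0$. For a bisection $P$ of $A$, we write $\rho(P)$ for the 2-vector $(f,g)\mapsto P(df,dg)$.

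\begin{proposition}\label{onU}
On $U$ we have $V=0$, $d\phi_0=0$ and
\begin{equation}\label{structure}
[\Lambda,\Lambda]=2E\wedge\Lambda,\qquad [E,\Lambda]=-c\Lambda,\qquad \rho(\Omega)=-2c\Lambda .
\end{equation}
\end{proposition}
\begin{proof}
The anchor $\rho_*$ does not vanish at any point of $U$. So $V=0$ on $U$ by Proposition \ref{second} {\em ii)}, that is,
\begin{equation}\label{EonU}
X_0(f)=E(f),\qquad \phi_0(Df)=-E(f).
\end{equation}
Apply $\rho$ to (\ref{DXf}) and evaluate on a function $g$. Since $\rho$ preserves brackets, the result is
$$
\Lambda(X(f),g)=X(\Lambda(f,g))-\Lambda(f,X(g))-DX(df,dg)-\phi_0(X)\Lambda(f,g).
$$
In other words,
\begin{equation}\label{rhoD}
\rho(DX)=R_X\Lambda,\qquad\mbox{where }R_X=[\rho(X),\cdot\,]-\phi_0(X).
\end{equation}
Applying $\rho$ to (\ref{CD}) now gives $R_{[X,Y]}\Lambda=R_XR_Y\Lambda-R_YR_X\Lambda$. But
$$R_{[X,Y]}-R_XR_Y+R_YR_X=d\phi_0(X,Y).$$
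Hence $d\phi_0=0$ on $U$.

Next, take $X=Dg$ in (\ref{DXf}). Using $D^2g=X_0\wedge Dg$ and (\ref{EonU}), we find on $U$
\begin{equation}\label{DgDf}
[Dg,Df]=D(\Lambda(g,f))+E(f)Dg-E(g)Df-\Lambda(g,f)X_0 .
\end{equation}
Applying $\rho$ and evaluating on $h$, we get
$$
\cyc\big(\Lambda(f,\Lambda(g,h))+E(f)\Lambda(g,h)\big)=0,
$$
which is the first equation in (\ref{structure}). Applying instead the 1-cocycle $\phi_0$ to (\ref{DgDf}), we get
$$
-\Lambda(g,E(f))+\Lambda(f,E(g))=-E(\Lambda(g,f))-c\,\Lambda(g,f),
$$
which is the second one. The third follows from the second and from (\ref{rhoD}) with $X=X_0$.
\end{proof}

\begin{proposition}\label{czero}
If $A^*$ is a Lie algebroid, then $c=0$ on $U$.
\end{proposition}
\begin{proof}
We work on $U$, where $V=0$ and $K$ is an endomorphism of $A$. By (\ref{Q}) we have $QX=\Omega\wedge X$, so (\ref{key}) reads
\begin{equation}\label{keyU}
Df\wedge KX+i_{df}(\Omega\wedge X)=0 .
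\end{equation}
Contracting with $df$ gives $(KX)(f)\,Df=0$ for all $f$. Since $\rho_*$ vanishes nowhere on $U$, the remark preceding Proposition \ref{second} yields
\begin{equation}\label{rhoK}
\rho\circ K=0 .
\end{equation}
Moreover, (\ref{K}), (\ref{EonU}) and $d\phi_0=0$ give
\begin{equation}\label{phiK}
\phi_0(KX)=-E(\phi_0(X))+\phi_0([X_0,X])+c\,\phi_0(X)=c\,\phi_0(X)-X(c).
\end{equation}

Fix $x\in U$ and functions $f,g$ with $\Lambda(f,g)(x)=1$. The rest of the computation takes place at $x$. Contract (\ref{keyU}) with $dg$. By (\ref{rhoK}) and the equality $\Omega(df,dg)=-2c$, we obtain
\begin{equation}\label{Kformula}
KX=2cX+X(g)\,i_{df}\Omega-X(f)\,i_{dg}\Omega .
\end{equation}
Consider the vector $Z=X_0-E(g)Df+E(f)Dg$. By (\ref{EonU}), it satisfies $Z(f)=Z(g)=0$ and $\phi_0(Z)=c$. Thus $KZ=2cZ$ by (\ref{Kformula}), and then $c\,\rho(Z)=0$ by (\ref{rhoK}). Equation (\ref{phiK}) for $Z$ says that $2c^2=c^2-Z(c)$. Multiplying it by $c$, we conclude that $c^3=0$.
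\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{main}
Let $A$ and $A^*$ be almost Lie algebroids of rank $n\geq2$ over $M$, and let $\phi_0\in\Gamma(A^*)$ and $X_0\in\Gamma(A)$ be arbitrary sections such that (\ref{C1}) holds. Then the bracket
$$
\{f,g\}=\tfrac12\big(d_{\phi_0}g\cdot d_{*X_0}f-d_{\phi_0}f\cdot d_{*X_0}g\big)
$$
is of the form (\ref{bracket}), with $\Lambda(f,g)=dg\cdot d_*f$ and $E=\frac12(\rho(X_0)-\rho_*(\phi_0))$, and it satisfies
\begin{equation}\label{mainformula}
\cyc\{f,\{g,h\}\}=-\phi_0(X_0)\cyc f\,\Lambda(g,h).
\end{equation}
It is a Jacobi bracket if and only if $\phi_0(X_0)\Lambda=0$. This is the case whenever $A^*$ is a Lie algebroid, and whenever $d_*X_0=0$.
\end{theorem}
\begin{proof}
The form of the bracket is given by (\ref{Bsplit}). The equations (\ref{structure}) hold on $U$. The first two of them hold trivially on the interior of $M\setminus U$, where $\Lambda$ vanishes identically. These two open sets have dense union, so the two equations hold on $M$. Together with (\ref{jacobiator}), they give (\ref{mainformula}) and show that $(\Lambda,E)$ is a Jacobi structure exactly when $c\Lambda=0$.

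If $A^*$ is a Lie algebroid, then $c\Lambda=0$ by Proposition \ref{czero}. If $\Omega=0$, the same follows from the third equation in (\ref{structure}).
\end{proof}

\begin{remark}{\rm
Even without either of the last two hypotheses, $c\Lambda$ can be nonzero only where $\Lambda$ has rank two and $E$ lies in its image. Indeed, $[\Lambda,[\Lambda,\Lambda]]=0$ and (\ref{structure}) give $c\,\Lambda\wedge\Lambda=0$. So on the open set where $c\neq0$ we have $\Lambda\wedge\Lambda=0$, hence $i_{\delta c}\Lambda\wedge\Lambda=0$ and $[c\Lambda,\Lambda]=c[\Lambda,\Lambda]$. The Lie derivative along $E$ of $[\Lambda,\Lambda]=2E\wedge\Lambda$ then reads $-4cE\wedge\Lambda=-2cE\wedge\Lambda$, so that $E\wedge\Lambda=0$ on this set.
}\end{remark}

\subsection{Necessity of the hypotheses}\label{s:sharp}

Several examples come from the following construction. Let $A$ be a Lie algebroid, $\phi_0$ a 1-cocycle and $P$ any bisection. By (\ref{LfX}), the formulas
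\begin{equation}\label{cobound}
Df=i_{df}P,\qquad DX=\Lie_XP-\phi_0(X)P
\end{equation}
define a derivation of degree one. It satisfies (\ref{CD}), because $X\mapsto\Lie_X-\phi_0(X)$ is a representation of $\Gamma(A)$. For any $X_0\in\Gamma(A)$, the derivation equal to $D-kX_0\wedge\cdot$ in degree $k$ makes $A^*$ a skew algebroid. Condition (\ref{C1}) then holds, and $\Lambda=\rho(P)$.

We will apply this to the Lie algebroid $T\R^2\times\R\to\R^2$. It has a frame $e_1,e_2,e_3$ with zero brackets and with anchors $\partial_x,\partial_y,0$. The dual of a frame $(e_i)$ is always denoted by $(\varepsilon^i)$.

\begin{examples}\label{sharp}{\rm
In {\em i)}--{\em iv)} below, condition (\ref{C1}) holds but $\{\,,\,\}$ is not a Jacobi bracket.

{\em i) Rank one.} Let $A=\R^3\times\R\to\R^3$ have generator $e$, with dual generator $\varepsilon$. Put $\rho(e)=\partial_x$ and $\rho_*(\varepsilon)=\partial_y+x\partial_z$. These anchors determine Lie algebroid structures on $A$ and $A^*$. Take $\phi_0=0$ and $X_0=0$. Then (\ref{C2}) is trivial, and so is (\ref{C1}) because $\wedge^2A=0$. However, $B(f,g)=-\partial_xf\,(\partial_yg+x\partial_zg)$ is not skew-symmetric. Its skew-symmetric part $-\frac12\partial_x\wedge(\partial_y+x\partial_z)$ is not Poisson.

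Thus \cite[Theorem 4.6]{IM} also requires $n\geq2$; the assumption enters when a factor $\wedge\,Y$ is cancelled in \cite[Proposition 4.3]{IM}. The definition in \cite{GM} is not affected, since it includes (\ref{DXf}).

{\em ii) The anchor of $A^*$ does not preserve brackets.} Use (\ref{cobound}) with $A=TM$, $\phi_0=0$, $X_0=0$ and a 2-vector $P$ which is not Poisson. Then $A$ is a Lie algebroid, both sections are 1-cocycles and $(\Lambda,E)=(P,0)$.

{\em iii) The anchor of $A$ does not preserve brackets.} For the same $P$, let $A=T^*M$ carry the Koszul bracket, which is determined by $\rho(\delta f)=P(f,\cdot)$ and $[\delta f,\delta g]=\delta(P(f,g))$. Let $A^*=TM$ be the usual Lie algebroid, and take $\phi_0=0$, $X_0=0$. Then $D=\delta$, and the expressions $C$ and $C'$ in (\ref{tensor}) vanish on exact 1-forms. By (\ref{tensor}) they vanish identically. Once more $(\Lambda,E)=(P,0)$.

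{\em iv) $A^*$ is not a Lie algebroid and $X_0$ is not a 1-cocycle.} On $T\R^2\times\R$, use (\ref{cobound}) with
$$
\phi_0=\varepsilon^3,\qquad P=(e_1+ye_3)\wedge e_2,\qquad X_0=e_3+ye_2 .
$$
We have $Dx=e_2$, $Dy=-e_1-ye_3$, $De_1=0$, $De_2=e_3\wedge e_2$ and $De_3=-P$. Therefore
$$
D^2x=e_3\wedge e_2=X_0\wedge Dx,\qquad D^2y=e_1\wedge e_3+yP=X_0\wedge Dy .
$$
So $A^*$ is almost Lie and the pair is compatible. Here $A$ is even a Lie algebroid and $\phi_0$ a 1-cocycle. But $\Lambda=\partial_x\wedge\partial_y$ and $E=y\partial_y$, so $[E,\Lambda]=-\Lambda$.

{\em v) Skew-symmetrization cannot be avoided.} Let $A$ be any Lie algebroid, $\phi_0$ a 1-cocycle and $X_0$ any section. Give $A^*$ the zero anchor and the bracket $[\alpha,\beta]_*=\alpha(X_0)\beta-\beta(X_0)\alpha$. Then $D=0$. Hence $A^*$ is a Lie algebroid, $X_0$ is a 1-cocycle and (\ref{C1}) holds. The bracket $B(f,g)=-(X_0(f)+cf)g$ is skew-symmetric only if it is zero.
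}\end{examples}

\section{Compatible pairs and generalized Lie bialgebroids}

\subsection{Recovering the other axioms}

On $U$, condition (\ref{C1}) almost always implies (\ref{C2}) and both cocycle conditions.

\begin{theorem}\label{recover}
Let $((A,\phi_0),(A^*,X_0))$ be a compatible pair in which $A^*$ is a Lie algebroid, and let $x$ be a point with $\Lambda(x)\neq0$. If $n=3$, assume in addition that $\rho(x)$ is injective. Then $d\phi_0=0$, $d_*X_0=0$ and (\ref{C2}) hold at $x$.
\end{theorem}
\begin{proof}
By Propositions \ref{onU} and \ref{czero}, $d\phi_0$, $V$, $c$ and $\rho(\Omega)$ vanish on $U$. It remains to show that $K$ and $\Omega$ vanish at $x$. Choose $f,g$ with $\Lambda(f,g)(x)=1$, and put $u=i_{df}\Omega$ and $w=i_{dg}\Omega$ at $x$. We claim that $u=w=0$.

If $n\leq3$, then $\rho(x)$ is injective; for $n=2$ this follows from $\Lambda(x)\neq0$. The claim is then a consequence of $\rho(\Omega)=0$. If $n\geq4$, the vectors $X\in A_x$ with $X(f)=X(g)=0$ form a space of dimension $n-2\geq2$. For such $X$, (\ref{Kformula}) gives $KX=0$. Then (\ref{keyU}), applied to $f$ and to $g$, gives $u\wedge X=w\wedge X=0$. This proves the claim.

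Now (\ref{Kformula}) shows that $K_x=0$. Equation (\ref{keyU}) reduces to $X(f)\Omega=0$, and $X=Dg$ gives $\Omega(x)=0$.
\end{proof}

\begin{corollary}\label{dense}
Let $A$ and $A^*$ be Lie algebroids of rank $n\geq2$, $n\neq3$, and let $\phi_0$, $X_0$ be arbitrary sections satisfying (\ref{C1}). Suppose that $\Lambda$ is nonzero on a dense set. Then $((A,\phi_0),(A^*,X_0))$ is a generalized Lie bialgebroid. Consequently, so is $((A^*,X_0),(A,\phi_0))$, and $(A\times\R,A^*\times\R)$ carries a Lie bialgebroid structure over $M\times\R$ whose Poisson structure is $e^{-t}(\Lambda+\partial_t\wedge E)$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{recover} by continuity. The other two hold for every generalized Lie bialgebroid of rank at least two, by \cite[Theorems 4.13 and 4.11]{IM}.
\end{proof}

For real analytic data on a connected manifold, the density hypothesis only says that $\Lambda$ is not identically zero. The exception in rank three does occur.

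\begin{example}{\rm
On $T\R^2\times\R$, use (\ref{cobound}) with $\phi_0=0$, $P=(e_1+xy\,e_3)\wedge e_2$ and $X_0=xe_3$. Then
$$
d_*x=e_2,\qquad d_*y=-e_1-xy\,e_3,\qquad d_*e_1=e_3\wedge(ye_2-xe_1),\qquad d_*e_2=d_*e_3=0 .
$$
The operator $d_*^2$ vanishes on these five generators, so $A^*$ is a Lie algebroid. The 2-vector $\Lambda=\partial_x\wedge\partial_y$ vanishes nowhere. Nevertheless, $d_*X_0=e_2\wedge e_3$ and $Ke_1=-e_3$.
}\end{example}

\subsection{Skew-symmetry of the bracket $B$}\label{s:skew}

For the rest of the paper, $A^*$ is a Lie algebroid of rank $n\geq2$ and $X_0$ is a 1-cocycle. Then $Q=0$, and the derivation $D$ depends only on $(A^*,X_0)$. At a point $x$ where $\rho_*$ vanishes, $D$ induces a linear map $D_x:A_x\to\wedge^2A_x$.

\begin{definition}
The {\em exceptional set} $\Sigma$ of $(A^*,X_0)$ consists of the points $x$ such that $\rho_*(x)=0$, $X_0(x)\neq0$ and
$$
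D_xX=a(X)\,X_0\wedge v\qquad\mbox{for all }X\in A_x,
$$
for some $a\in A_x^*$ and $v\in A_x$, possibly zero, with $a(X_0)=a(v)=0$.
\end{definition}

At such a point, the kernel of $X_0$ is an abelian ideal of the Lie algebra $A_x^*$. Any $\alpha$ with $\alpha(X_0)=1$ acts on this ideal as the identity plus a nilpotent map of rank at most one.

\begin{proposition}\label{inSigma}
For any compatible pair $((A,\phi_0),(A^*,X_0))$, the functions $c$ and the vector field $V$ vanish outside the interior of $\Sigma$.
\end{proposition}
\begin{proof}
The set where $V\neq0$ or $c\neq0$ is open, so it suffices to show that it lies in $\Sigma$. If $V(x)\neq0$, then $\rho_*(x)=0$ by Proposition \ref{second} {\em ii)}, and so $X_0(x)\neq0$. Equation (\ref{key}) gives $D_x=0$. Hence $x\in\Sigma$.

Suppose now that $V(x)=0$ and $c(x)\neq0$, so that $X_0(x)\neq0$. From (\ref{key}) and (\ref{K}) we get, at $x$,
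\begin{equation}\label{atx}
Df\wedge KX=0,\qquad KX_0=cX_0+Dc .
\end{equation}
Assume that $\rho_*(x)\neq0$. Then $V=0$ near $x$, and (\ref{KD}) gives $K(Df)=2cDf$, so $K_x\neq0$. By the first equation in (\ref{atx}), the vectors $Df(x)$ form a line which contains the image of $K_x$. By the second, $X_0(x)=Df(x)$ for some $f$. But then, at $x$,
$$c=\phi_0(Df)=-X_0(f)=-\Lambda(f,f)=0,$$
which is a contradiction. Therefore $\rho_*(x)=0$, and $KX_0=cX_0$ at $x$.

Taking $Y=X_0$ in (\ref{DK}) gives $X_0\wedge D_xX=0$ for all $X$. Since also $D_xX_0=0$, there is an endomorphism $S$ of $\bar A=A_x/\R X_0$ such that $D_xX=X_0\wedge SX$. Let $\bar K$ be the endomorphism of $\bar A$ induced by $K_x$. Equations (\ref{KD}) and (\ref{DK}) become
$$
\bar KS-S\bar K=cS,\qquad SX\wedge\bar KY+\bar KX\wedge SY=0\qquad(X,Y\in\bar A).
$$
Let $S$ act as a derivation on the second equation, and subtract the same equation written for $(SX,Y)$ and for $(X,SY)$. By the first equation, the result is $-2c\,SX\wedge SY=0$. So $S$ has rank at most one. The first equation also shows that $S$ has trace zero. Hence $SX=a(X)v$ with $a(v)=0$, and $x\in\Sigma$.
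\end{proof}

We can now say exactly when the theorem of \cite{IM} survives, with its original bracket, the removal of (\ref{C2}).

\begin{theorem}\label{exact}
Let $A^*$ be a Lie algebroid of rank $n\geq2$ with a 1-cocycle $X_0$. The following statements are equivalent.
\begin{itemize}
\item[i)] The exceptional set $\Sigma$ has empty interior.
\item[ii)] For every almost Lie algebroid structure on $A$ and every $\phi_0\in\Gamma(A^*)$ satisfying (\ref{C1}), $B$ is a Jacobi bracket.
\item[iii)] For every Lie algebroid structure on $A$ and every 1-cocycle $\phi_0$ satisfying (\ref{C1}), $B$ is skew-symmetric.
\end{itemize}
\end{theorem}
\begin{proof}
If {\em i)} holds, then $B=\{\,,\,\}$ by Proposition \ref{inSigma} and (\ref{Bsplit}). So {\em ii)} follows from Theorem \ref{main}. Clearly {\em ii)} implies {\em iii)}.

Suppose that {\em i)} fails. Choose an open ball $O\subset\Sigma$ on which $D_x$ is either always zero or never zero. After shrinking $O$, there is a frame $e_1=X_0,e_2,\dots,e_n$ over $O$ with the following property. In the first case, $De_j=0$ for all $j$. In the second case, $n\geq3$, $De_3=e_1\wedge e_2$ and $De_j=0$ for $j\neq3$.

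Let $\chi$ be a nonzero function with compact support in $O$. Make $A$ a bundle of Lie algebras with $[e_1,e_2]=\chi e_2$, all the other brackets of the frame being zero, and put $\phi_0=\chi\varepsilon^1$. Extend both by zero outside $O$. Then $\phi_0$ is a 1-cocycle.

Outside the support of $\chi$, equation (\ref{CD}) is trivial. On $O$ both anchors vanish, so it suffices to check (\ref{CD}) on the frame. There it holds because, for all $i,j$,
$$D[e_i,e_j]=0,\qquad(\Lie_{e_i}-\phi_0(e_i))(e_1\wedge e_2)=0 .$$
Since $B(1,1)=-\chi\neq0$, statement {\em iii)} fails.
\end{proof}

\section{Degenerate points and generalized Lie bialgebras}

We keep the assumptions of Section \ref{s:skew} and turn to the whole of (\ref{C2}), at points where $\Lambda$ may vanish. For $\alpha,\beta$ in the isotropy Lie algebra $\ker\rho_*(x)$, put
$$
b(\alpha,\beta)=[\alpha,\beta]_*-\alpha(X_0)\beta+\beta(X_0)\alpha .
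$$
Then $DX(\alpha,\beta)=-b(\alpha,\beta)(X)$ for every $X\in\Gamma(A)$. For a subspace $H$, let $b(H,H)$ be the span of the values of $b$ on $H$.

\begin{definition}
The integer $\nu(x)$ is the minimum of $\operatorname{codim}H+\dim b(H,H)$ over all subspaces $H\subset\ker\rho_*(x)$, the codimension being taken in $A_x^*$.
\end{definition}

This integer depends only on $(A^*,X_0)$. It is small only if $b$ almost vanishes on almost all of $A_x^*$.

\begin{theorem}\label{nu}
Let $((A,\phi_0),(A^*,X_0))$ be a compatible pair in which $A^*$ is a Lie algebroid and $X_0$ is a 1-cocycle. Then (\ref{C2}) holds at every point $x$ where $\rk\rho_*(x)\geq2$ or $\nu(x)\geq3$.
\end{theorem}
\begin{proof}
Suppose that (\ref{C2}) fails at $x$. We must show that $\rk\rho_*(x)\leq1$ and $\nu(x)\leq2$. If $c(x)\neq0$ or $V(x)\neq0$, then $x\in\Sigma$ by Proposition \ref{inSigma}. In that case $\rho_*(x)=0$, and $H=A_x^*$ shows that $\nu(x)\leq1$.

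So assume that $V(x)=0$ and $K_x\neq0$. Let $\kappa$ be the transpose of $K_x$, let $N$ be its kernel and let $r\geq1$ be its rank. By (\ref{key}), $Df\wedge KX=0$ at $x$ for all $f$ and $X$. Hence either $\rho_*(x)=0$, or $\rho_*(x)$ has rank one, $r=1$ and $N=\ker\rho_*(x)$. In both cases $N\subset\ker\rho_*(x)$.

Evaluating (\ref{DK}) on $\alpha,\beta\in N$ and $\gamma\in A_x^*$ gives
$$b(\alpha,\beta)\wedge\kappa\gamma=0 .$$
Thus $\dim b(N,N)\leq1$ if $r=1$, and $b(N,N)=0$ if $r\geq2$. For $r\leq2$, the subspace $H=N$ shows that $\nu(x)\leq2$.

Let $r\geq3$. Then $\rho_*(x)=0$, and (\ref{DK}) says that
\begin{equation}\label{cyclic}
\cyc b(\alpha,\beta)\wedge\kappa\gamma=0\qquad\mbox{for all }\alpha,\beta,\gamma\in A_x^* .
\end{equation}
Let $\beta_1,\dots,\beta_r$ be a basis of a complement of $N$. The vectors $\kappa_i=\kappa\beta_i$ are linearly independent. For $\alpha\in N$, (\ref{cyclic}) gives
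$$b(\alpha,\beta_i)\wedge\kappa_j=b(\alpha,\beta_j)\wedge\kappa_i .$$
So $b(\alpha,\beta_i)$ lies in the span of $\kappa_i$ and $\kappa_j$ for every $j\neq i$. Hence $b(\alpha,\beta_i)=t_i\kappa_i$, with $t_i+t_j=0$ for $i\neq j$. As $r\geq3$, all the $t_i$ vanish. Therefore $b(N,A_x^*)=0$. If $r=3$, any hyperplane $H$ containing $N$ has $\dim b(H,H)\leq1$, and $\nu(x)\leq2$.

Finally, let $r\geq4$. Take the exterior product of (\ref{cyclic}) for $(\beta_i,\beta_j,\beta_l)$ with $\kappa_i\wedge\kappa_j$. It shows that $b(\beta_i,\beta_j)$ lies in the span of $\kappa_i,\kappa_j,\kappa_l$ for every $l\neq i,j$. Hence $b(\beta_i,\beta_j)=p_{ij}\kappa_j-p_{ji}\kappa_i$ for some numbers $p_{ij}$. For distinct $i,j,l$, the coefficient of $\kappa_j\wedge\kappa_l$ in (\ref{cyclic}) is $p_{ij}+p_{il}$. Since $r\geq4$, this forces all the $p_{ij}$ to vanish. So $b=0$ and $\nu(x)=0$.
\end{proof}

\begin{corollary}
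Let $A$ and $A^*$ be Lie algebroids of rank $n\geq2$ with 1-cocycles $\phi_0$ and $X_0$, and suppose that $\rk\rho_*\geq2$ or $\nu\geq3$ at each point of a dense set. Then $((A,\phi_0),(A^*,X_0))$ is a generalized Lie bialgebroid if and only if (\ref{C1}) holds. In particular, for $\nu\geq3$ the definition of a generalized Lie bialgebra reduces to (\ref{C1}) and the two cocycle conditions.
\end{corollary}

The last example shows that the threshold $\nu\geq3$ cannot be lowered, even over a point.

\begin{example}{\rm
Let $\mathfrak g$ have the basis $e_1,\dots,e_4$. Take $X_0=0$, $\phi_0=2\varepsilon^4$ and the Lie algebra structures whose nonzero brackets are
$$
[e_4,e_2]=e_2,\qquad [e_4,e_3]=e_3,
$$
$$
[\varepsilon^1,\varepsilon^2]_*=\varepsilon^2,\qquad[\varepsilon^1,\varepsilon^3]_*=\varepsilon^3,\qquad[\varepsilon^1,\varepsilon^4]_*=2\varepsilon^4,\qquad[\varepsilon^2,\varepsilon^3]_*=\varepsilon^4 .
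$$
Then $\phi_0$ is a 1-cocycle, and
$$
De_1=0,\qquad De_2=-e_1\wedge e_2,\qquad De_3=-e_1\wedge e_3,\qquad De_4=-2e_1\wedge e_4-e_2\wedge e_3 .
$$
For $(X,Y)=(e_4,e_j)$ with $j=2,3$, both sides of (\ref{CD}) equal $-e_1\wedge e_j$. For the other pairs of basis vectors both sides vanish. So (\ref{C1}) holds. But $Ke_4=4e_1$, so (\ref{C2}) fails.

The derived algebra of $\mathfrak g^*$ is the three-dimensional Heisenberg algebra $\mathfrak h$ spanned by $\varepsilon^2,\varepsilon^3,\varepsilon^4$. Every element outside $\mathfrak h$ acts invertibly on $\mathfrak h$, so $\mathfrak g^*$ has no abelian hyperplane. It follows that $\nu=2$, the minimum being attained at $H=\mathfrak h$.
}\end{example}

\end{document}
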